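# A short elementary proof of Mantel's theorem for random triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_5=\{123,124,345\}$. Araujo, Balogh and Luo proved that if $p>C\sqrt{\log n}/n$ for a large constant $C$, then with high probability every maximum $F_5$-free subhypergraph of $G^3(n,p)$ is tripartite. We give a short proof, with $C=50$, whose only external tool is Chernoff's inequality.

## 1. Introduction

Let $G^3(n,p)$ be the random 3-graph on $[n]$ in which each triple is an edge independently with probability $p$. A 3-graph is *tripartite* if its vertices can be split into three parts so that every edge meets all three. "Maximum" refers to the number of edges, and "w.h.p." means with probability tending to 1.

**Theorem 1.** *If $50\sqrt{\log n}/n\le p\le 1$, then w.h.p. every maximum $F_5$-free subhypergraph of $G^3(n,p)$ is tripartite.*

### Previous work

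The case $p=1$ is due to Frankl and Füredi [8], following Bollobás [4]. DeMarco and Kahn [7] proved the analogous theorem for triangles in random graphs. Balogh, Butterfield, Hu and Lenz [2] obtained the conclusion of Theorem 1 for $p>K\log n/n$, and showed that it fails at $p=0.1\sqrt{\log n}/n$. Araujo, Balogh and Luo [1] proved Theorem 1 with an unspecified large constant in place of 50. To my knowledge theirs is the only previous proof; see [9] for a recent account of the area.

The proof in [1] has three components.

1. A sparse stability theorem, obtained by applying a general transference theorem [6, 14, 16] to the stability theorem of Keevash and Mubayi [11].
2. A lemma on pairs of vertices with an unusually small common link across a partition. Its proof is imported from [2] and follows [7].
3. A count of the copies of $F_5$ through all other pairs. Codegrees are not uniformly concentrated at this density, and the count uses two regimes with three cases each and an appendix of tail estimates.

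### What is new

The contribution of this paper is the proof, which also gives the explicit constant.

* Components 2 and 3 are replaced by one conditioning argument (Lemma 3) and a short deduction (Section 4). Lemma 3 treats all pairs alike. The only fact needed about codegrees is that they are $o(p^2n^2)$.
* Component 1 is proved directly in Section 5, without any transference, container, removal or stability theorem. A reader who accepts it as known, as [1] and [2] do, can stop after Section 4.

Several ideas are borrowed. Choosing an optimal partition before the last round of exposure is an idea of DeMarco and Kahn [7]. The heavy vertices of Section 4 and property (e) below are adapted from [2]. The sources for Section 5 are given there.

## 2. Notation and routine estimates

We identify graphs and 3-graphs with their edge sets. For a graph $\Gamma$, let $\Gamma(v)$ be the neighbourhood of $v$. For a 3-graph $H$, put
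$$L_H(x)=\{ab: xab\in H\},\qquad N_H(ab)=\{x: xab\in H\}.$$
The *shadow* $\partial H$ is the graph of pairs that lie in an edge of $H$.

A *partition* is an ordered partition $\pi=(V_1,V_2,V_3)$ of $[n]$, with empty parts allowed. It is *balanced* if every part has at least $n/4$ vertices. A triple is *crossing* if it meets all three parts, and $H_\pi$ is the set of crossing edges of $H$.

Throughout, $G=G^3(n,p)$, $L=L_G$, and
$$t(G)=\max_\pi|G_\pi|,\qquad \Delta=\max_{ab}|N_G(ab)|,\qquad D=\lceil 1/p\rceil,\qquad \gamma=10^{-5}.$$
We take $n$ large and $p$ as in Theorem 1, so $pn\to\infty$ and $p^2n^2\ge 2500\log n$. All $o(\cdot)$ terms are uniform over the subhypergraphs and partitions considered.

We use Chernoff's inequality [10, Theorems 2.1 and 2.8] in the following forms. If $X$ is a sum of independent indicators, then
$$\mathbb P(X\le \mu/2)\le e^{-\mu/8}\ \text{ if }\mathbb EX\ge\mu,\qquad \mathbb P(X\ge 2\mu)\le e^{-\mu/3}\ \text{ if }\mathbb EX\le\mu,$$
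$$\mathbb P(|X-\mathbb EX|\ge s)\le 2\exp\Big(-\frac{s^2}{2(\mathbb EX+s/3)}\Big).$$

**Lemma 2.** *W.h.p. the following hold.*

* **(a)** $\Delta\le p^2n^2/\sqrt{\log(pn)}=o(p^2n^2)$.
* **(b)** *For all $x\ne y$, we have $|L(x)|\le pn^2$ and $|L(x)\cap L(y)|\le p^2n^2$.*
* **(c)** *For every $x$ and every set $A$ with $|A|\le\gamma n$, at most $2\gamma pn^2$ pairs of $L(x)$ meet $A$.*
* **(d)** *For all disjoint sets $Y,A,A'$ with $|Y|\le D$ and $|A|,|A'|\ge n/4$, at least $|Y|pn^2/64$ pairs between $A$ and $A'$ lie in $\bigcup_{y\in Y}L(y)$.*
* **(e)** *Let $x$ be a vertex and let $T\subseteq L(x)$ with $|T|\ge\gamma pn^2$. Let $A$ be a set of at least $\gamma n$ vertices that avoids $x$ and all pairs of $T$. Then $G$ has at least $\gamma^2p^2n^3/2$ edges $yab$ with $y\in A$ and $ab\in T$.*

*Proof.* (a) Put $m=\lceil p^2n^2/\sqrt{\log(pn)}\,\rceil$. A given pair lies in at least $m$ edges with probability at most $(epn/m)^m\le(pn)^{-m/2}=o(n^{-2})$.

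(b) The two variables are binomial, with means at most $pn^2/2$ and $p^2n^2/2$. Each bound fails with probability at most $e^{-p^2n^2/6}=o(n^{-2})$.

(c) The count is binomial with mean at most $\gamma pn^2$. The failure probability is $e^{-\Omega(pn^2)}$, and there are at most $n2^n$ choices of $(x,A)$.

(d) Let $s=|Y|\ge1$. Since $(s-1)p\le1$, the pairs lie in the union independently, each with probability
$$1-(1-p)^s\ge sp-\tbinom s2p^2\ge sp/2.$$
So the mean is at least $spn^2/32$. The failure probability is at most $e^{-pn^2/256}$, and there are at most $4^n$ choices of $(Y,A,A')$.

(e) Fix $x$ and reveal $L(x)$. By (b), we need only consider outcomes with $|L(x)|\le pn^2$, which leave at most $2^{pn^2+n}$ choices of $(T,A)$. For each choice, the $|A||T|$ triples $yab$ are distinct and unrevealed. The failure probability is therefore at most $e^{-\gamma^2p^2n^3/8}$. The union bound over $x,T,A$ succeeds because $p^2n^3\gg pn^2\gg n$. ∎

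## 3. The cost of disjoint links

**Lemma 3.** *W.h.p. the following holds. Let $\pi$ be balanced, let $R$ be a graph on $V_1$ with maximum degree at most $D$, and let $H\subseteq G_\pi$ satisfy $L_H(x)\cap L_H(y)=\emptyset$ for all $xy\in R$. Then*
$$t(G)\ge |H|+\frac{|R|\,p^2n^2}{512}.$$

The idea is clearest when $R$ is a single pair $xy$. Then $H$ loses no edges when $x$ and $y$ are identified. Reveal only the corresponding quotient of $G$, and choose its best partition. Typically, on the order of $p^2n^2$ of its crossing edges then turn out to come from two edges of $G$, and these give the gain over $H$.

*Proof.* Every graph has a bipartite subgraph with at least half of its edges. It therefore suffices to treat bipartite $R$, with 256 in place of 512.

Fix such an $R$ with $r\ge1$ edges, and a bipartition $X\cup Y$ of its non-isolated vertices. There are at most $n^{2r}$ choices of $(R,X,Y)$. Call a partition *admissible* if it is balanced and $X\cup Y\subseteq V_1$. We may assume that one exists.

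**Families.** Reveal all triples $yab$ with $y\in Y$ and $a,b\notin X\cup Y$. Call those that belong to $G$ *parents*. Call a triple $xab$ with $x\in X$ and $a,b\notin X\cup Y$ a *child* if $yab$ is a parent for some $y\in R(x)$, and assign it to the parent with the least such $y$. We have not yet revealed whether any child belongs to $G$.

A parent $e$ has $k_e\le D$ children, and together with them it forms a *family*. The families are disjoint. For an admissible partition, either all triples of a family are crossing or none is.

Let $\xi_e$ be the number of children of $e$ that belong to $G$. Given the parents, the variables $\xi_e\sim\mathrm{Bin}(k_e,p)$ are independent. For admissible $\pi$, define
$$g(\pi)=\#\{\text{crossing parents }e:\ \xi_e\ge1\},\qquad f(\pi)=|G_\pi|-g(\pi).$$
A 3-graph $H$ as in the lemma cannot contain both a parent and one of its children. Hence
$$|H|\le f(\pi).\tag{1}$$

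**Choosing a partition.** Now reveal all remaining triples that are not children. For each parent $e$, reveal only the number $\max(1,\xi_e)$. A crossing family contributes
$$1+\xi_e-\mathbf 1[\xi_e\ge1]=\max(1,\xi_e)$$
to $f(\pi)$, so the revealed information determines $f(\pi)$ for every admissible $\pi$. Let $\pi^*$ maximise $f$, with ties broken by a fixed rule. By (1), for every admissible $\pi$ and every $H$ as in the lemma,
$$t(G)\ge f(\pi^*)+g(\pi^*)\ge|H|+g(\pi^*).\tag{2}$$

**The gain.** Conditionally on everything revealed, the events $\{\xi_e\ge1\}$ are still independent. Each has probability at least $k_ep/2$. Indeed, this is trivial if $k_e=0$. If $\max(1,\xi_e)\ge2$, the probability is $1\ge Dp/2$. Otherwise it is
$$\mathbb P(\xi_e=1\mid\xi_e\le1)=\frac{k_ep}{1+(k_e-1)p}\ge\frac{k_ep}{2}.$$

Let $k$ be the number of children that cross $\pi^*$, which is determined by the revealed information. If $k\ge rpn^2/64$, then $g(\pi^*)$ has conditional mean at least $rp^2n^2/128$. The conditional probability that $g(\pi^*)\le rp^2n^2/256$ is then at most
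$$e^{-rp^2n^2/1024}\le n^{-2.4r}.$$
Since $\sum_{r\ge1}n^{2r}n^{-2.4r}=o(1)$, w.h.p. every choice of $(R,X,Y)$ satisfies
$$k<rpn^2/64\qquad\text{or}\qquad g(\pi^*)>rp^2n^2/256.$$

Apply Lemma 2(d) to $R(x),V_2^*,V_3^*$ for each $x\in X$. This gives $k\ge\sum_{x\in X}|R(x)|\,pn^2/64=rpn^2/64$. So the second alternative holds, and (2) finishes the proof. ∎

## 4. Proof of Theorem 1

We start from the following known approximate form of the theorem (see [2, 14]). It is proved from scratch in Section 5.

**Proposition 4.** *Suppose that $pn\to\infty$. W.h.p., for every $F_5$-free $H\subseteq G$ with $|H|\ge t(G)$, every partition $\pi$ maximising $|H_\pi|$ is balanced and satisfies $|H\setminus H_\pi|=o(pn^3)$.*

Assume that $G$ satisfies the conclusions of Lemmas 2 and 3 and Proposition 4. The rest of the argument is deterministic.

Let $H$ be a maximum $F_5$-free subhypergraph of $G$, let $\pi$ maximise $|H_\pi|$, and put $B=H\setminus H_\pi$. Tripartite 3-graphs are $F_5$-free, so $|H|\ge t(G)$. Thus $\pi$ is balanced and
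$$|G_\pi\setminus H|\le t(G)-|H_\pi|\le|B|=o(pn^3).\tag{3}$$

Suppose for a contradiction that $B\neq\emptyset$. After relabelling the parts, the set $B_1=\{e\in B:|e\cap V_1|\ge2\}$ has at least $|B|/3$ edges. Let $J$ be the subgraph of $\partial H$ induced on $V_1$.

If $xy\in J$, choose an edge $xyw\in H$. Every pair $ab\in L_H(x)\cap L_H(y)$ contains $w$, since otherwise $abx,aby,xyw$ form an $F_5$. Hence
$$|L_H(x)\cap L_H(y)|\le\Delta\qquad\text{for all }xy\in J.\tag{4}$$

**Step 1: a maximal subgraph of bounded degree.** Let $R$ be a maximal subgraph of $J$ with maximum degree at most $D$, and let $Z$ be its set of vertices of degree exactly $D$. Then every pair of $J\setminus R$ meets $Z$, and $|Z|\le 2|R|/D\le2p|R|$.

By (4), we can delete at most $|R|\Delta$ edges from $H_\pi$ so that the two ends of each edge of $R$ have disjoint links. Lemma 3, (3) and (a) give
$$|B|\ge t(G)-|H_\pi|\ge|R|\Big(\frac{p^2n^2}{512}-\Delta\Big)\ge\frac{|R|\,p^2n^2}{600}.$$
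So at most $|R|\Delta=o(|B|)$ edges of $G$ contain a pair of $R$. Also
$$|Z|\,pn^2\le1200|B|,\tag{5}$$
and hence $|Z|\le\gamma n$ by (3).

**Step 2: heavy vertices.** Call $x\in V_1$ *heavy* if $|J(x)|\ge\gamma n$ and $|L_{H_\pi}(x)|\ge2\gamma pn^2$. We show that only $o(|B|)$ edges of $G$ contain a heavy vertex.

Let $S$ be any set of at most $\lceil\gamma/p\rceil$ heavy vertices. For $x\in S$, put
$$T_x=L_{H_\pi}(x)\setminus\bigcup_{x'\in S\setminus\{x\}}L(x').$$
The $T_x$ are disjoint sets of pairs between $V_2$ and $V_3$. By (b),
$$|T_x|\ge2\gamma pn^2-(\gamma/p)\,p^2n^2=\gamma pn^2.$$

By (e), $G_\pi$ has at least $\gamma^2p^2n^3/2$ edges $yab$ with $y\in J(x)$ and $ab\in T_x$. By (4), at most $n\Delta=o(p^2n^3)$ of them lie in $H$. Different vertices $x$ give different edges, because the $T_x$ are disjoint. Therefore
$$|B|\ge|G_\pi\setminus H|\ge|S|\,\gamma^2p^2n^3/3.$$
Since $|B|=o(pn^3)$, this rules out $|S|=\lceil\gamma/p\rceil$. We may therefore take $S$ to be the set of all heavy vertices. By (b), the number of edges meeting $S$ is at most
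$$|S|\,pn^2\le\frac{3|B|}{\gamma^2pn}=o(|B|).$$

**Step 3: the remaining edges.** Let $e\in B_1$ contain no pair of $R$ and no heavy vertex. Every pair inside $e\cap V_1$ lies in $J\setminus R$, so it meets $Z$. Thus at least one of the following holds:

1. $e$ contains two vertices of $Z$, as must happen if $e\subseteq V_1$;
2. $e=xyz$, where $x\in Z$ is not heavy, $y\in J(x)$ and $z\notin V_1$.

By (c), each $x\in Z$ lies in at most $2\gamma pn^2$ edges of the first kind.

For the second kind, fix a non-heavy $x\in Z$. If $|J(x)|<\gamma n$, then (c) again gives at most $2\gamma pn^2$ edges. Otherwise $x$ lies in fewer than $2\gamma pn^2$ edges of $H_\pi$. Moving $x$ to $V_3$ would lose only these crossing edges, and would make every $xyz$ with $y\in V_1$ and $z\in V_2$ crossing. As $\pi$ is optimal, $H$ has fewer than $2\gamma pn^2$ such edges $xyz$. The same holds for $z\in V_3$. In either case, $x$ accounts for at most $4\gamma pn^2$ edges of the second kind.

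Adding the bounds from the three steps and using (5), we get
$$\frac{|B|}{3}\le|B_1|\le o(|B|)+6\gamma pn^2|Z|\le(0.072+o(1))\,|B|.$$
This is a contradiction. So $B=\emptyset$, and $H$ is tripartite. ∎

## 5. A direct proof of Proposition 4

Call a 3-graph $K$ on $[n]$ *$\varepsilon$-cancellative* if
$$|N_K(ab)\cap(\partial K)(c)|\le\varepsilon n$$
for every edge $abc\in K$ and every ordering of its vertices. We first show that a large 3-graph of this kind is nearly tripartite. We then place almost all of $H$ inside one.

The first lemma is a robust form of the stability theorem of Keevash and Mubayi [11]. For cancellative 3-graphs, the linear dependence is due to Liu [13]. The averaging below is modelled on the entropy argument of Chao and Yu [5].

**Lemma 5.** *Let $0<\varepsilon<1/27$. If $K$ is $\varepsilon$-cancellative and $|K|\ge(1/27-\varepsilon)n^3$, then $|K\setminus K_\pi|\le67\varepsilon n^3$ for some partition $\pi$.*

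*Proof.* Let $\Gamma=\partial K$. Summing first over $c$, then over $b$, then over $a$, we find
$$\sum_{(a,b,c):\ abc\in K}\frac1{|\Gamma(a)|\,|N_K(ab)|}\le n.$$
So the six orderings of some edge $e$ contribute at most $n/|K|$ in total.

For $v\in e$, put $W_v=N_K(e\setminus\{v\})$, and let $wn$ be the average size of these three sets. By hypothesis $|W_v\cap\Gamma(v)|\le\varepsilon n$, so $|\Gamma(v)|\le(1+\varepsilon)n-|W_v|$. Apply the AM–GM inequality first to the six terms, and then to the $|W_v|$ and the $|\Gamma(v)|$ separately:
$$\frac{6|K|}{n}\le\Big(\prod_{v\in e}|W_v|\,|\Gamma(v)|\Big)^{1/3}\le w(1+\varepsilon-w)\,n^2.$$
Thus $(\frac13-w)(\frac23-w)=\frac29-w(1-w)\le7\varepsilon$, which forces $w\ge\frac13-21\varepsilon$.

For distinct $u,v\in e$ we have $W_u\subseteq\Gamma(v)$, so $|W_u\cap W_v|\le\varepsilon n$. Hence the three sets cover all but at most $66\varepsilon n$ vertices. Moreover, each $z\in W_v$ has at most $\varepsilon n$ $\Gamma$-neighbours in $W_v$, by the hypothesis applied to the edge $(e\setminus\{v\})\cup\{z\}$.

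Form $\pi$ by assigning each covered vertex to one set $W_v$ that contains it, and the other vertices arbitrarily. At most $67\varepsilon n^2$ edges of $\Gamma$ lie inside parts, and every edge of $K\setminus K_\pi$ contains one of them. ∎

Next we apply the greedy fingerprint idea of Kleitman and Winston [12] to all the sets $N_H(ab)$ at once.

Given a graph $\Gamma$ and a 3-graph $F$ on $[n]$, let $U_{ab}$ be the set of vertices with no $\Gamma$-neighbour in $N_F(ab)$. Let $K(\Gamma,F)$ consist of the triangles $abc$ of $\Gamma$ that satisfy, in every ordering,
$$c\in U_{ab}\qquad\text{and}\qquad|\Gamma(c)\cap U_{ab}|\le\varepsilon n.\tag{6}$$
The 3-graph $K=K(\Gamma,F)$ is $\varepsilon$-cancellative, because $\partial K\subseteq\Gamma$ and $N_K(ab)\subseteq U_{ab}$.

**Lemma 6.** *Let $\varepsilon>0$. For every $F_5$-free $H$ on $[n]$, there are a graph $\Gamma$ and a set $F\subseteq H$ such that $|F|\le n^2/\varepsilon$ and $|H\setminus K(\Gamma,F)|\le n^2$.*

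*Proof.* While some pair lies in exactly one or two edges, delete those edges. Each pair is used at most once, so at most $n^2$ edges are deleted. Let $H'$ be what remains, and put $\Gamma=\partial H'$.

Every set $N_{H'}(ab)$ is independent in $\Gamma$. Indeed, suppose it contains a pair $xy\in\Gamma$. This pair lies in at least three edges of $H'$, so $xyw\in H'$ for some $w\notin\{a,b\}$. Then $abx,aby,xyw$ form an $F_5$.

Consequently, for any $F\subseteq H'$, all edges of $H'$ satisfy the first condition in (6). Start with $F=\emptyset$. While some edge $abc\in H'$ violates the second condition, add it to $F$. Each addition removes more than $\varepsilon n$ vertices from $U_{ab}$, and none of the sets $U_{a'b'}$ grows. Since $\sum_{ab}|U_{ab}|\le n^3$ initially, the process stops within $n^2/\varepsilon$ steps. At that point $H'\subseteq K(\Gamma,F)$. ∎

It remains to take a union bound over the fingerprints $F$, as in [3, 15]. We can also afford a union bound over *all* graphs $\Gamma$, because $pn^3\gg n^2$.

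*Proof of Proposition 4.* Put $\varepsilon=(pn)^{-1/4}$ and $m=n^2/\varepsilon$, so that $n^2\le m\le\varepsilon pn^3$. For any fixed set $Q$ of triples, Chernoff's inequality gives
$$\mathbb P\big(\big||G\cap Q|-p|Q|\big|>\varepsilon pn^3\big)\le2e^{-\varepsilon^2pn^3}=2e^{-n^2\sqrt{pn}}.\tag{7}$$
In particular, w.h.p. all $3^n$ partitions satisfy
$$\big||G_\pi|-p|V_1||V_2||V_3|\big|\le\varepsilon pn^3,\tag{8}$$
and so $t(G)\ge(1/27-2\varepsilon)pn^3$.

We claim that w.h.p., for every graph $\Gamma$, every $F\subseteq G$ with $|F|\le m$ and every partition $\pi$, the 3-graph $K=K(\Gamma,F)$ satisfies
$$|G\cap(K\setminus K_\pi)|\le p|K\setminus K_\pi|+2\varepsilon pn^3.\tag{9}$$
Fix $\Gamma,F,\pi$, and let $Q=(K\setminus K_\pi)\setminus F$. If (9) fails, then the event in (7) occurs, since $|F|\le\varepsilon pn^3$. That event is independent of the event $F\subseteq G$, which has probability $p^{|F|}$. Now
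$$\sum_{F:\,|F|\le m}p^{|F|}\le(pn)^m\sum_Fn^{-|F|}\le(pn)^m(1+1/n)^{n^3}\le(pn)^me^{n^2}.$$
So the claim fails with probability at most
$$2^{n^2}\cdot3^n\cdot(pn)^me^{n^2}\cdot2e^{-n^2\sqrt{pn}}=o(1),$$
because $m\log(pn)=n^2(pn)^{1/4}\log(pn)=o(n^2\sqrt{pn})$.

Assume (8) and (9). Let $H\subseteq G$ be $F_5$-free with $|H|\ge t(G)$, and take $K=K(\Gamma,F)$ from Lemma 6. Then
$$|G\cap K|\ge|H|-n^2\ge(1/27-3\varepsilon)pn^3.$$
Applying (9) with the partition $([n],\emptyset,\emptyset)$ gives $|K|\ge(1/27-5\varepsilon)n^3$. Lemma 5, with $5\varepsilon$ in place of $\varepsilon$, yields a partition $\pi$ with $|K\setminus K_\pi|\le335\varepsilon n^3$. By (9) again,
$$|H\setminus H_\pi|\le n^2+337\varepsilon pn^3=o(pn^3).$$

The same bound then holds for any partition maximising $|H_\pi|$. For such a partition, $|G_\pi|\ge|H_\pi|\ge(1/27-o(1))pn^3$, so (8) gives
$$|V_1||V_2||V_3|\ge(1/27-o(1))n^3.$$
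If a part had fewer than $n/4$ vertices, this product would be at most $\frac14\left(\frac38\right)^2n^3=\frac9{256}n^3$. Since $\frac9{256}<\frac1{27}$, the partition is balanced. ∎
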